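\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand\F{\mathbb{F}}
\newcommand\K{\mathbb{K}}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\im{im}

\begin{document}

\title[Undecidability of $c$-arrangement representability]
{A short proof that representability of matroids by $c$-arrangements is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"uhne and Yashfe proved that no algorithm decides whether a matroid is
representable by a $c$-arrangement for some $c$. We give a short proof.
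An instance of the uniform word problem for finite groups is encoded in the
triangles of a simple graph. A solution gives a subspace arrangement in which
every sum of at most three subspaces has dimension divisible by $c$, and a generic
projection to dimension $3c$ turns this into a $c$-arrangement.
The reduction outputs a single matroid, the same for all fields. It has rank three
and at most three points on each line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$c$-Arrangement Representations}

We study representations of matroids in which the elements correspond to subspaces
instead of vectors.

\begin{defn}
Let $\{A_e\}_{e\in E}$ be a finite family of subspaces of a vector space over a
field $\F$, and write $A_X\coloneqq\sum_{e\in X}A_e$ for $X\subseteq E$.
The family is a \emph{$c$-arrangement} if every $A_e$ has dimension $c$ and $c$
divides every $\dim A_X$. It \emph{represents} a matroid $M=(E,r)$ with rank
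function $r$ if
\[
\dim A_X=c\cdot r(X)\qquad\text{for all }X\subseteq E.
\]
A matroid with such a representation for some $c\ge1$ is \emph{multilinear over $\F$}.
\end{defn}

These arrangements go back to Goresky and MacPherson~\cite{GM88}.
Bj\"orner~\cite{Bjo94} raised the question of recognizing their matroids.

\begin{prob}\label{prob:main}
Decide whether a given matroid is multilinear over $\F$.
\end{prob}

The purpose of this article is a simple proof of the following theorem of K\"uhne
and Yashfe.

\begin{theorem}[\cite{KY19}]\label{thm:main}
Problem~\ref{prob:main} is undecidable for every field $\F$. More generally, let
$\mathcal F$ be a nonempty class of fields, for instance the class of all fields.
Then it is undecidable whether a given matroid is multilinear over some field
in $\mathcal F$.
\end{theorem}

The proof shows that this remains true for simple matroids of rank three with at
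most three points on each line.

\subsection{Related Work}

The original proof~\cite{KY19} encodes a group presentation in a generalization
of the Dowling geometry of rank three~\cite{Dow73}. A representation of the group
then gives a subspace arrangement, but usually not a $c$-arrangement.
Four sections of that paper repair this, by means of an algebraic and a
combinatorial inflation procedure, a comparison of the two, and expansions of
polymatroids. In their work on entropic matroids~\cite{KY22}, the same authors
found a second way to obtain $c$-arrangements. There they modify the presentation
by two constructions called scrambling and augmentation. Both reductions output a
finite family of matroids. Li~\cite{Li23} gave a shorter reduction of the same word
problem to conditional independence implication, but it does not produce matroids.

We take the overall strategy from~\cite{KY19}: the theorems of Slobodskoi and
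Malcev, the use of the regular representation, and the rank computation of
Lemma~\ref{lem:triangle}. Adjoining generators to obtain a matrix without fixed
vectors is also the idea of augmentation in~\cite{KY22}, and
Lemma~\ref{lem:group} is a small version of it. No result of either paper is assumed.

The configurations we use are also of a known kind. They come from gain graphs, whose
geometry was developed by Zaslavsky~\cite{Zas03}. Placing a point at each vertex
and on each edge of a triangulation, and applying Menelaus's theorem to all faces
but one, is Richter-Gebert's method for proving incidence
theorems~\cite{RG06}; see also Fomin and Pylyavskyy~\cite{FP23}. Pylyavskyy and
Skopenkov~\cite{PS25} extend it to simplicial complexes and skew fields, and
Izosimov~\cite{Izo26} studies it over division rings in terms of holonomy.
Triangulating a presentation complex and truncating by a generic projection are
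both classical. Our contribution is the observation that together they remove the
divisibility obstacle, so that inflation, expansions and scrambling can all be omitted.

\subsection{Uniform Word Problem for Finite Groups}

Let $\langle S\mid R\rangle$ be a finitely presented group and $w$ a word in the
generators and their inverses. We say that $w$ \emph{survives} if there is a
homomorphism $\varphi$ from $\langle S\mid R\rangle$ to a finite group with
$\varphi(w)\ne1$. As in~\cite{KY19}, two results from group theory are needed.
The first is the undecidability of the uniform word problem for finite groups.

\begin{theorem}[Slobodskoi~\cite{Slo81}]\label{thm:slo}
No algorithm decides, given $S$, $R$ and $w$, whether $w$ survives.
\end{theorem}

\begin{theorem}[Malcev~\cite{Mal40}]\label{thm:malcev}
Let $\F$ be a field and $L$ a finitely generated subgroup of $GL_c(\F)$. Every
element of $L$ other than the identity has a nontrivial image in some finite
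quotient of $L$.
\end{theorem}

\subsection{Structure of the Paper}

Section~\ref{sec:outline} explains the idea, and Section~\ref{sec:pre} contains
three elementary lemmas. The matroid is constructed in Section~\ref{sec:matroid},
and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Outline of the Proof}\label{sec:outline}

Label the edges of a graph by invertible $c\times c$ matrices. Attach independent
$c$-dimensional spaces to the vertices, and view each label as a linear map between
the spaces at the ends of its edge. Such a map determines a $c$-dimensional subspace
of their sum. The subspaces along a cycle of length $k$ then span a space of dimension
\[
(k-1)c+\rk(I-\gamma),
\]
where $\gamma$ is the product of the labels along the cycle. Thus dimensions can
express a relation $\gamma=I$. The obstacle is that for the other cycles we have no
control over $\rk(I-\gamma)$.

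A Dowling geometry of rank three comes from a graph with three vertices and many
parallel edges, so uncontrolled cycles already occur in lengths two and three.
We use a large simple graph instead, in which all uncontrolled cycles have length
at least four. Each of them spans a space of dimension at least $3c$. After a generic
projection to a space of dimension $3c$, it spans exactly $3c$, whatever its labels are.

Only the triangles remain to be controlled. In our graph all triangles but one
have $\gamma=I$, and together they express the relations of the group. For the
exceptional triangle, $\gamma$ is the commutator of $w$ with a new generator.
If $w$ survives, then we can make $I-\gamma$ invertible.

\section{Preliminaries}\label{sec:pre}

\subsection{Gain Graphs}

Let $\Gamma$ be a finite simple graph. A \emph{gain function} assigns to each ordered
pair of adjacent vertices a matrix $g(u,v)\in GL_c(\F)$, such that
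$g(v,u)=g(u,v)^{-1}$. The \emph{gain} of a walk $v_0,\dots,v_n$ is
$g(v_0,v_1)\cdots g(v_{n-1},v_n)$. A \emph{triangle} is any cycle of length three.
It is \emph{balanced} if its gain is $I$; this does not depend on the starting vertex
or the direction.

Given $g$ and an injective linear map $\iota_v\colon\F^c\to U$ for each vertex $v$,
we associate subspaces of $U$ with the vertices and edges of $\Gamma$ by
\begin{equation}\label{eq:arr}
A_v=\im\iota_v,\qquad A_{uv}=\im\bigl(\iota_v-\iota_u\,g(u,v)\bigr).
\end{equation}
Multiplying the last map by $-g(v,u)$ on the right shows that $A_{uv}=A_{vu}$.

\begin{lemm}\label{lem:triangle}
Let $u,v,x,u$ be a triangle with gain $\gamma$. If the sum $A_u+A_v+A_x$ is direct, then
\[
\dim(A_{uv}+A_{vx}+A_{xu})=2c+\rk(I-\gamma).
\]
\end{lemm}

\begin{proof}
Put $P=g(u,v)$, $Q=g(v,x)$ and $T=g(x,u)$. In the coordinates given by
$\iota_u,\iota_v,\iota_x$, the sum is the column span of the first of the matrices
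\[
\begin{bmatrix}-P&0&I\\ I&-Q&0\\ 0&I&-T\end{bmatrix},
\qquad
\begin{bmatrix}-P&0&I-PQT\\ I&-Q&0\\ 0&I&0\end{bmatrix}.
\]
Add to its third block column the first times $QT$ and the second times $T$.
This gives the second matrix, which has rank $2c+\rk(I-PQT)$.
\end{proof}

\subsection{Truncation}

The next lemma allows us to ignore the exact dimensions of large sums.

\begin{lemm}\label{lem:truncation}
Let $M=(E,r)$ be a loopless matroid, $\K$ the algebraic closure of a field $\F$,
and $c\ge1$. Suppose that $\{A_e\}_{e\in E}$ are subspaces of $\K^N$ with
\[
\min(\dim A_X,\,3c)=c\cdot r(X)\qquad\text{for all }X\subseteq E.
\]
Then $M$ is multilinear over $\F$.
\end{lemm}

\begin{proof}
For each $X$, consider the linear maps $\pi\colon\K^N\to\K^{3c}$ whose restriction to
$A_X$ has the largest possible rank, namely $\min(\dim A_X,3c)$. They form a nonempty
Zariski-open subset of $\K^{3c\times N}$. Since $\K$ is infinite, these finitely
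many open sets have a common point $\pi$. Then $\{\pi(A_e)\}_{e\in E}$ represents
$M$ over $\K$.

Choose a basis of each $\pi(A_e)$. The coordinates of all these vectors lie in an
extension $\mathbb L$ of $\F$ of finite degree $d$. The rank of a matrix is the same
over $\mathbb L$ and over $\K$, so the $\mathbb L$-spans of the bases represent $M$
over $\mathbb L$. Regarded as vector spaces over $\F$, they form a $cd$-arrangement
representing $M$.
\end{proof}

\subsection{Group Presentations}

From now on we fix $\langle S\mid R\rangle$ and $w$, and we discard any empty word
from $R$. With two new letters $t$ and $z$, put
\[
S'\coloneqq S\cup\{t,z\},\qquad
R'\coloneqq R\cup\{z^{-1}wtw^{-1}t^{-1}\},\qquad
G\coloneqq\langle S'\mid R'\rangle.
\]

\begin{lemm}\label{lem:group}
\leavevmode
\begin{enumerate}[(a)]
\item If $w$ survives and $\K$ is an infinite field, then for some $c\ge1$ there is a
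homomorphism $\rho\colon G\to GL_c(\K)$ such that $I-\rho(z)$ is invertible.
\item If $\F$ is a field and $\rho\colon G\to GL_c(\F)$ is a homomorphism with
$\rho(z)\ne I$, then $w$ survives.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $\varphi\colon\langle S\mid R\rangle\to H$ be a homomorphism to a finite group
with $b\coloneqq\varphi(w)\ne1$. Put $c=|H|$ and index a basis $\{e_a\}$ of $\K^c$
by $a\in H$. For $s\in S$ set $\rho(s)e_a=e_{\varphi(s)a}$, and let $W=\rho(w)$.
Choose distinct nonzero scalars $\lambda_a$ and define $D$ by $De_a=\lambda_ae_a$.
Setting $\rho(t)=D$ and $\rho(z)=WDW^{-1}D^{-1}$ gives a representation of $G$. Now
\[
(DW-WD)\,e_a=(\lambda_{ba}-\lambda_a)\,e_{ba},
\]
and $\lambda_{ba}\ne\lambda_a$ for all $a$. Hence $DW-WD$ is invertible, and so is
$I-\rho(z)=(DW-WD)(DW)^{-1}$.

(b) Since $\rho(z)$ is the commutator of $\rho(w)$ and $\rho(t)$, we have
$\rho(w)\ne I$. Apply Theorem~\ref{thm:malcev} to the group generated by $\rho(S)$,
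which is a quotient of $\langle S\mid R\rangle$.
\end{proof}

\section{The Matroid of a Presentation}\label{sec:matroid}

\subsection{The Graph}

We take one cycle for each generator and attach a triangulated disc along each
relator; see Figure~\ref{fig:disc}.

\begin{defn}\label{def:graph}
Start with oriented cycles $C_s$, for $s\in S'$, which share a base vertex $o$ and are
otherwise disjoint. The cycle $C_z$ has length three and all others have length four.
We call their vertices \emph{old}.

Each relator in $R'$ traces a closed walk $o=v_0,v_1,\dots,v_n=o$ with $n\ge3$: the
letter $s$ runs through $C_s$ forwards and $s^{-1}$ runs through it backwards.
For each relator add its own \emph{new} vertices $h,u_0,\dots,u_{n-1}$, and join
every $u_i$ to
\[
h,\quad u_{i+1},\quad v_i,\quad v_{i+1},
\]
with indices modulo $n$. The resulting simple graph is $\Gamma$.
\end{defn}

\begin{figure}[ht]
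\centering
\begin{tikzpicture}[scale=.95,
  dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=below:$v_{i-1}$] (v0) at (0,0) {};
\node[dot,label=below:$v_{i}$] (v1) at (2.4,0) {};
\node[dot,label=below:$v_{i+1}$] (v2) at (4.8,0) {};
\node[dot,label=below:$v_{i+2}$] (v3) at (7.2,0) {};
\node[dot,label=left:$u_{i-1}$] (u0) at (1.2,1.1) {};
\node[dot,label=above right:$u_{i}$] (u1) at (3.6,1.1) {};
\node[dot,label=right:$u_{i+1}$] (u2) at (6,1.1) {};
\node[dot,label=above:$h$] (h) at (3.6,2.5) {};
\draw[very thick] (v0)--(v1)--(v2)--(v3);
\draw (v0)--(u0)--(v1)--(u1)--(v2)--(u2)--(v3);
\draw (u0)--(u1)--(u2) (h)--(u0) (h)--(u1) (h)--(u2);
\end{tikzpicture}
\caption{Part of the disc of a relator. The thick walk may visit an old vertex
several times, whereas the new vertices are distinct.}
\label{fig:disc}
\end{figure}

The only triangle with three old vertices is $C_z$. We call a gain function on
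$\Gamma$ \emph{flat} if every triangle other than $C_z$ is balanced. We write $g(C_s)$
for the gain of $C_s$, traversed forwards from $o$.

\begin{lemm}\label{lem:flat}
If $g$ is a flat gain function, then $s\mapsto g(C_s)$ defines a homomorphism
$G\to GL_c(\F)$. Every homomorphism $\rho\colon G\to GL_c(\F)$ arises in this way.
\end{lemm}

\begin{proof}
Let $g$ be flat. Fix a relator and put $q_i=g(h,u_i)\,g(u_i,v_i)$. The balanced
triangles $u_iv_iv_{i+1}$, $u_iu_{i+1}v_{i+1}$ and $hu_iu_{i+1}$ give, in turn,
\begin{align*}
q_i\,g(v_i,v_{i+1})&=g(h,u_i)\,g(u_i,v_{i+1})\\
&=g(h,u_i)\,g(u_i,u_{i+1})\,g(u_{i+1},v_{i+1})=q_{i+1}.
\end{align*}
So the walk of the relator has gain $q_0^{-1}q_n=I$. This proves the first claim.

Conversely, given $\rho$, assign the gain $\rho(s)$ to the first edge of $C_s$,
oriented away from $o$, and the gain $I$ to its other edges. Fix a relator and let $p_i$
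be the gain of $v_0,\dots,v_i$. Then $p_n=I=p_0$, so
$p_{i+1}=p_i\,g(v_i,v_{i+1})$ for all $i$ modulo $n$. Give the gain $I$ to all edges
between new vertices, and set
\[
g(u_i,v_i)=p_i,\qquad g(u_i,v_{i+1})=p_{i+1}.
\]
A triangle other than $C_z$ has at least one new vertex, and its new vertices belong to
a single relator. If all three are new, it is balanced. Otherwise it avoids $h$, which
has no old neighbor, and there are two cases.
\begin{description}
\item[One new vertex] The triangle is $u_iv_iv_{i+1}$ for some $i$. Its gain is
$p_i\,g(v_i,v_{i+1})\,p_{i+1}^{-1}=I$.
\item[Two new vertices] The triangle is $u_{i-1}u_iy$ with $y$ old, and we need
$g(u_{i-1},y)=g(u_i,y)$. If $y=v_i$, both gains are $p_i$. Otherwise
$y=v_{i-1}=v_{i+1}$, and the gains are $p_{i-1}$ and
$p_{i+1}=p_{i-1}\,g(y,v_i)\,g(v_i,y)=p_{i-1}$.\qedhere
\end{description}
\end{proof}

\subsection{The Matroid}

\begin{defn}\label{def:matroid}
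Let $E$ be the set of all vertices and all edges of $\Gamma$. The
\emph{collinear triples} in $E$ are
\begin{enumerate}[(i)]
\item the sets $\{u,v,uv\}$, where $uv$ is an edge, and
\item the edge sets of all triangles other than $C_z$.
\end{enumerate}
Define $M=(E,r)$ by $r(X)=2$ if $X$ is a collinear triple, and $r(X)=\min(|X|,3)$
otherwise.
\end{defn}

Since $\Gamma$ is simple, two distinct collinear triples share at most one element.
For any family of triples with this property, the formula above defines a simple
matroid~\cite[Proposition~1.5.6]{Oxl11}. Here it has rank three and at most three
points on each line. For comparison, the same definition applied to $K_4$ with one
distinguished triangle gives the non-Desargues matroid.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that $M$ is multilinear exactly when $w$ survives.

\begin{prop}\label{prop:forward}
If $w$ survives, then $M$ is multilinear over every field $\F$.
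\end{prop}

\begin{proof}
Let $\K$ be the algebraic closure of $\F$. Lemmas~\ref{lem:group}(a)
and~\ref{lem:flat} give a flat gain function $g$ over $\K$ such that $I-g(C_z)$ is
invertible. Let $U$ be the direct sum of one copy of $\K^c$ for each vertex $v$, with
inclusions $\iota_v$, and define $\{A_e\}_{e\in E}$ by~\eqref{eq:arr}.
Say that $e\in E$ \emph{covers} a vertex $v$ if $e=v$ or $e$ is an edge at $v$.
The projection of $U$ to the summand of $v$ maps $A_e$ isomorphically onto $\K^c$ if
$e$ covers $v$, and to zero otherwise.

We prove by induction on $|X|$ that
\begin{equation}\label{eq:small}
\dim A_X=c\cdot r(X)\qquad\text{whenever }|X|\le3.
\end{equation}
This is clear for the empty set, so let $X\ne\emptyset$. If some vertex is covered by
exactly one $e\in X$, then projecting to its summand shows that
$A_X=A_e\oplus A_{X\setminus\{e\}}$. Thus $\dim A_X=c|X|$ by induction. Also
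$r(X)=|X|$, because a collinear triple covers no vertex exactly once.

Now suppose that no vertex is covered exactly once. Then $X$ contains an edge $uv$,
a further element covering $u$, and a further element covering $v$. The last two are
distinct since $\Gamma$ is simple. If both are vertices, then $X=\{u,v,uv\}$ and
$A_X=A_u\oplus A_v$, as required. If one of them is an edge, say $ux$, then the other
must cover $x$ as well as $v$. So $X=\{uv,vx,xu\}$ is the edge set of a triangle.
By Lemma~\ref{lem:triangle}, $\dim A_X$ equals $3c$ if this triangle is $C_z$ and $2c$
otherwise. This proves~\eqref{eq:small}.

A set $X$ with more than three elements contains a triple that is not collinear, so
$\dim A_X\ge3c=c\cdot r(X)$. Hence Lemma~\ref{lem:truncation} applies.
\end{proof}

\begin{prop}\label{prop:backward}
If $M$ is multilinear over some field $\F$, then $w$ survives.
\end{prop}

\begin{proof}
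Let $\{A_e\}_{e\in E}$ be a $c$-arrangement representing $M$, and choose an isomorphism
$\iota_v\colon\F^c\to A_v$ for each vertex $v$. For an edge $uv$, the set $\{u,v,uv\}$
and each of its two-element subsets have rank two. So $A_{uv}$ is a $c$-dimensional
subspace of $A_u\oplus A_v$ that meets both summands trivially. It therefore has the
form~\eqref{eq:arr} for a unique $g(u,v)\in GL_c(\F)$, and uniqueness gives
$g(v,u)=g(u,v)^{-1}$.

Any three vertices have rank three in $M$, so the sum of their subspaces is direct.
By Lemma~\ref{lem:triangle}, a triangle is balanced if and only if its edge set has
rank two. Thus $g$ is flat and $g(C_z)\ne I$. By Lemmas~\ref{lem:flat}
and~\ref{lem:group}(b), $w$ survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Definitions~\ref{def:graph} and~\ref{def:matroid} compute $M$ from $S$, $R$ and $w$,
without reference to a field. Let $\mathcal F$ be a nonempty class of fields, possibly
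with a single member. By Propositions~\ref{prop:forward} and~\ref{prop:backward}, $M$ is
multilinear over some field in $\mathcal F$ if and only if $w$ survives. The latter is
undecidable by Theorem~\ref{thm:slo}.
\end{proof}

\end{document}
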